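\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,yhmath,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{defi}{Definition}[subsection]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{Lemma}[defi]{Lemma}
\newtheorem{intteo}{Theorem}
\renewcommand{\theintteo}{\Alph{intteo}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\HT}{\operatorname{HH}_{\operatorname{T}}}
\newcommand{\HdR}{\operatorname{H}_{\operatorname{dR}}}
\newcommand{\Dc}{\wideparen{\mathcal{D}}}
\newcommand{\OX}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\m}{\mathfrak{m}}
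\newcommand{\ot}{\widehat{\otimes}}

\title[Bounded Hochschild cochains of $\mathcal{D}$ on Stein spaces]{Bounded Hochschild Cochains and Deformations of Differential Operators on $p$-adic Stein Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be an equidimensional smooth Stein space over an arbitrary complete extension of $\mathbb{Q}_p$, and let $A=\Dc_X(X)$. We prove that $A$ has a bimodule resolution of length $2\dim X$ by finite-projective modules, and that its Hochschild cohomology is the de Rham cohomology of $X$. No hypothesis on the tangent sheaf is needed. We construct an explicit map from the de Rham complex to the complex of bounded Hochschild cochains. On cohomology it is split injective, bijective in degrees at most two, and bijective on Hausdorff quotients in all degrees. This yields a classification of all formal deformations of $A$, without finiteness conditions. The map is a quasi-isomorphism for a large class of spaces, but not for all: we construct a Stein space of dimension seven carrying a non-zero class of degree eight.
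\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix a complete non-archimedean field $K$ containing $\mathbb{Q}_p$ and a smooth Stein space $X$ over $K$. Let $A=\Dc_X(X)$ be the Fréchet algebra of infinite order differential operators of Ardakov and Wadsley \cite{AW1}, and put $A^e=A\ot_KA^{\operatorname{op}}$. Two cohomology theories are attached to $A$. The first is the Hochschild complex $\HH^\bullet(A)=R\underline{\Hom}_{A^e}(A,A)$, formed in the derived category $\operatorname{D}(\widehat{\mathcal{B}}c_K)$ of complete bornological spaces. The second is the Taylor-Hochschild (TH) cohomology $\HT^\bullet(A)$. This is the cohomology of the complex $\LL(A)^\bullet$ of bounded multilinear Hochschild cochains, and it is the theory that governs derivations and deformations.

F. Peña Vázquez studied both in \cite{PV2}, assuming that $K$ is discretely valued or algebraically closed and that there is an étale map $X\to\mathbb{A}^r_K$. He identified $\HH^\bullet(A)$ with the de Rham complex. He also obtained $\HT^n(A)=\HdR^n(X)$ for $n\leq1$, and for $n=2$ when $\HdR^2(X)$ is finite-dimensional. He left open whether these three assumptions are needed, whether $A$ has a finite resolution by finite-projective bimodules, what the formal deformations of $A$ are, and what happens for $n\geq3$. The present paper addresses these questions.

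We work with quasi-Stein spaces, a class containing both Stein and affinoid spaces. In Theorems A, B and C, the field $K$ is arbitrary and $X$ is any smooth quasi-Stein space of pure dimension $r\geq1$.

\begin{intteo}\label{A}
There is an exact sequence of finite-projective $A^e$-modules resolving $A$:
\[
0\to P_{2r}\to\cdots\to P_0=A^e\to A\to0,
\]
and a quasi-isomorphism of Fréchet complexes $\Omega^\bullet(X)\to\Hom_{A^e}(P_\bullet,A)$. If $X$ is Stein, then in $\operatorname{D}(\widehat{\mathcal{B}}c_K)$ we have:
\[
\HH^\bullet(A)\cong\Omega^\bullet(X)\cong\HH^\bullet(\Dc_X).
\]
\end{intteo}
\begin{proof} See Section \ref{sec dR}. \end{proof}

The terms of the bar resolution need not be projective, so Theorem \ref{A} does not compute the TH groups. We give these groups the topology induced by uniform convergence on compactoid sets. For Stein $X$, this is convergence on bounded sets.

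\begin{intteo}\label{B}
There is an explicit bounded chain map $c:\Omega^\bullet(X)\to\LL(A)^\bullet$ which induces, for every $n\geq0$, a decomposition of topological vector spaces:
\[
\HT^n(A)=\HdR^n(X)\oplus N^n(X).
\]
The second summand has the following properties:
\begin{enumerate}
\item $N^n(X)=0$ for $n\leq2$.
\item $N^n(X)$ lies in the closure of zero. Hence $c$ is an isomorphism on maximal Hausdorff quotients in every degree.
\item Suppose $X$ has a finite morphism of bounded degree to an $r$-dimensional product of smooth affinoids and smooth quasi-Stein curves. Then $N^n(X)=0$ for all $n$.
\end{enumerate}
\end{intteo}
\begin{proof} See Section \ref{sec TH}. \end{proof}

Statement (iii) covers affinoids, curves, smooth finite covers of open polydiscs and, by Noether normalization, analytifications of smooth affine varieties. Statement (i) leads to a complete description of the deformations of $A$:

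\begin{intteo}\label{C}
Let $(\Lambda,\m)$ be a commutative complete noetherian local $K$-algebra with residue field $K$. The equivalence classes of bounded deformations of $A$ over $\Lambda$ are in bijection with:
\[
\varprojlim_n\HdR^2(X)\otimes_K\m/\m^n.
\]
A closed form $\omega$ corresponds to an explicit product $*_\omega$ satisfying $v*_\omega v'-v'*_\omega v=[v,v']+\omega(v,v')$ for vector fields $v,v'$. In particular, deformations of $A$ are unobstructed.
\end{intteo}
\begin{proof} See Section \ref{sec def}. \end{proof}

It is natural to expect that $N^n(X)$ always vanishes. This turns out to be false, even for spaces with an étale map to affine space:

\begin{intteo}\label{D}
For every $K$ and every $n\geq8$ there is a smooth Stein space $X$ with an étale map to $\mathbb{A}^{n-1}_K$ such that $\HT^n(\Dc_X(X))\neq0$, whereas $\HH^n(\Dc_X(X))=\HdR^n(X)=0$.
\end{intteo}
\begin{proof} See Section \ref{sec nonvanishing}. \end{proof}

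We do not know whether $N^n(X)$ can be non-zero for $3\leq n\leq7$.

\subsection*{Related work}
The closest earlier work is \cite{PV2}, which builds on the computation of $\HH^\bullet(\Dc_X)$ for the sheaf $\Dc_X$ in \cite{PV1}. Its hypotheses enter through Fréchet-Stein presentations and through a resolution pulled back from affine space. We use neither. For algebraic differential operators on a smooth affine variety, the analogues of Theorems \ref{A} and \ref{C} are known; see \cite{Et}.

Our main tool is the familiar description of differential operators as functionals on jets; compare \cite{ABB} for $\Dc$. The map $c$ combines van Est integration \cite{MS} with the action of Alexander-Spanier cochains on operators, which is used in index theory \cite{PPT}. The composition rule for these cochains is that of Gerstenhaber and Voronov \cite{GV}. Split bimodule resolutions of algebras of holomorphic functions on complex Stein manifolds were studied by Pirkovskii \cite{Pi}. The space in Theorem \ref{D} exploits several incompatible norms, in the spirit of the nuclear spaces without a basis of Mityagin and Zobin \cite{MZ}.

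\subsection*{Structure of the paper}
Chapter \ref{ch back} collects tools from functional analysis and geometry. Chapter \ref{ch HH} constructs the resolution $P_\bullet$. Chapter \ref{ch def} constructs the map $c$ and applies it to deformations. Chapter \ref{ch ex} contains the counterexample.

\subsection*{Notation and conventions}
We normalize $|p|=p^{-1}$ and take logarithms in base $p$. We write $R=\OX_X(X)$, $R^e=R\ot R=\OX(X\times X)$, and $\T$ for the module of global vector fields. An unadorned $\ot$ is the completed projective tensor product over $K$. Finite-projective means finitely generated and projective. Maps between Fréchet spaces are continuous; for multilinear maps this is equivalent to being bounded. Kiehl's Theorems A and B for quasi-Stein spaces \cite{Ki} are used freely.

\section{Background}\label{ch back}
This chapter prepares the two ingredients of our resolution: a resolution of the diagonal, and a Poincaré lemma near the diagonal.

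\subsection{Resolutions of Fréchet modules}
The Fréchet spaces in this paper are of countable type. A Banach space of countable type has a Schauder basis, and its closed subspaces are complemented \cite[Propositions 10.4, 10.5]{Sch}.

\begin{Lemma}\label{fa}
Let $0\to F\to G\to H\to0$ be an exact sequence of Fréchet spaces of countable type. Every map from $F$ to a Banach space extends to $G$. The sequence remains exact after applying $-\ot V$, for any Fréchet space $V$.
\end{Lemma}
\begin{proof}
Completing along the seminorms of $G$ presents the sequence as an inverse limit of split sequences of Banach spaces, whose transition maps have dense image. The first claim is then immediate, and the second follows from the Mittag-Leffler theorem.
\end{proof}

A resolution is called \emph{split} if it has a continuous $K$-linear contraction. Equivalently, it stays exact under $\Hom_K(V,-)$ for all Fréchet spaces $V$. A module over a Fréchet algebra $E$ is \emph{relatively projective} if it is a direct summand of some $E\ot V$. Two split resolutions of a module by relatively projective modules are homotopy equivalent \cite{Ta}. The bar resolution $B_\bullet\to A$ is such a resolution over $A^e$, and $\LL(A,M)^\bullet=\Hom_{A^e}(B_\bullet,M)$.

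\begin{Lemma}\label{wall}
Let $S_\bullet\to M$ be a resolution by Fréchet $E$-modules, and let $P_{q,\bullet}\to S_q$ be resolutions by finite-projective modules. Then $P_n=\bigoplus_{q+i=n}P_{q,i}$ carries a differential $\sum_{j\geq0}d_j$, where $d_j:P_{q,i}\to P_{q-j,i+j-1}$ and $d_0$ is the given differential, such that the augmentations define a quasi-isomorphism $P_\bullet\to S_\bullet$. If all the given resolutions are split, so is $P_\bullet\to M$.
\end{Lemma}
\begin{proof}
The first assertion is Wall's construction \cite{Wa}. The $d_j$ are continuous because their sources are finite-projective. For the second assertion, apply $\Hom_K(V,-)$ and filter by $q$.
\end{proof}

\subsection{The diagonal of a quasi-Stein space}
\begin{Lemma}\label{diag}
The following hold:
\begin{enumerate}
\item On a finite-dimensional quasi-Stein space, a coherent sheaf $\mathcal{F}$ whose fibres have bounded dimension is generated by finitely many sections. If $\mathcal{F}$ is locally free, it is a summand of a finite free sheaf.
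\item The diagonal of $X\times X$ has a resolution of length $r$ by vector bundles. Its global sections form a resolution $Q_\bullet\to R$ by finite-projective $R^e$-modules, with $Q_0=R^e$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $m>0$ be the largest fibre dimension of $\mathcal{F}$, and let $Z$ be the closed analytic set where it is attained. Pick a point on each of the countably many irreducible components of $Z$. By Baire's theorem, some section $s$ is non-zero in the fibres at all these points. Replacing $\mathcal{F}$ by $\mathcal{F}/\OX s$ lowers $\dim Z$ or $m$, so induction gives finite generation. A surjection onto a vector bundle splits by Kiehl's Theorem B. This proves (i).

For (ii), start with $\OX_{X\times X}\to\Delta_*\OX_X$ and apply (i) to the successive kernels. At each point, such a kernel is the sum of a Koszul syzygy and a free module of bounded rank, so (i) applies. The $r$-th kernel is locally free.
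\end{proof}

\subsection{Convergent jets}\label{sec jets}
A \emph{chart} is an affinoid open $U\subset X$ with étale coordinates $x=(x_1,\dots,x_r)$. We recall from \cite{AW1,Bo} that $\Dc$ is a sheaf whose sections are topologized by submultiplicative seminorms, and that on a chart:
\[
\Dc(U)=\Big\{\sum_\alpha f_\alpha\partial^\alpha\ :\ f_\alpha\in\OX(U),\ \|f_\alpha\|\rho^{|\alpha|}\to0\text{ for all }\rho>0\Big\}.
\]
The same description holds with the coefficients on the right.

Denote points of $U^{n+1}$ by $(y_0,\dots,y_n)$ and put $t_j=x(y_j)-x(y_0)$. By the implicit function theorem, the Banach algebras $\OX(U)\langle t_1/\varepsilon,\dots,t_n/\varepsilon\rangle$, for small $\varepsilon\in K^\times$, are the algebras of a cofinal family of neighbourhoods of the diagonal. We call these neighbourhoods \emph{tubes}. The union $\J^n(U)$ of their algebras does not depend on the coordinates. A linear map between such unions is \emph{bounded} if it sends each tube algebra continuously into some tube algebra. We write $\J^n(X)$ for the space of compatible families of germs over all charts.

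An operator $P\in\Dc(U)$ defines a map $P^\flat:\J^n(U)\to\J^{n-1}(U)$: apply $P$ in the variable $y_n$, then set $y_n=y_{n-1}$. On each tube $P^\flat$ depends continuously on $P$, because the $\partial_i$ act boundedly. For $n=1$ we have $P^\flat(t^\alpha)=\alpha!f_\alpha$. Since $p^{-|\alpha|}\leq|\alpha!|\leq1$, we obtain a topological isomorphism with the space of bounded functionals:
\begin{equation}\label{dual}
\Dc(U)\cong\Hom^b_{\OX(U)}(\J^1(U),\OX(U)).
\end{equation}

Let $\mathcal{I}$ be the ideal of the diagonal. We fix, once and for all, a global section $\ell$ of $\mathcal{I}\otimes\operatorname{pr}_0^*\T_X$ lifting the identity element of $\mathcal{I}/\mathcal{I}^2\otimes\T_X$. In a chart $\ell=t+O(t^2)$. Thus $\ell$ identifies germs along the diagonal with germs along the zero section of the tangent bundle, compatibly on all charts.

Let $\Omega^\bullet_\J(U)$ be the complex of germs of forms in $y_1$, with $y_0$ as a parameter. We transport to it, via $\ell$, the radial homotopy of the tangent bundle, which is contraction with the Euler field divided by the weight. This gives $\OX(U)$-linear maps $h$, compatible on all charts, such that:
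\begin{equation}\label{poincare}
dh+hd=1-\operatorname{ev},\qquad h^2=0,\qquad\operatorname{ev}\circ h=0.
\end{equation}
Here $\operatorname{ev}$ sets $y_1=y_0$ on functions and is zero in positive degrees. The map $h$ is bounded, since $|1/n|\leq n$.

\begin{Lemma}\label{summand}
For some $N$, put $V=\OX(\mathbb{A}^N_K)$. Then $\Dc$ is a direct summand of $\OX_X\ot V$ as a sheaf of left Fréchet $\OX_X$-modules, and of $V\ot\OX_X$ as a sheaf of right modules. Consequently:
\begin{enumerate}
\item For a Fréchet $R$-bimodule $M$, the space $A\ot_RM\ot_RA$ is functorially a summand of $V\ot M\ot V$.
\item The augmented \v{C}ech complex of $\Dc$ for a countable admissible covering of $X$ by charts is exact.
\item If $X$ is Stein, then $A$ is nuclear.
\end{enumerate}
\end{Lemma}
\begin{proof}
By (\ref{dual}), $\ell$ identifies the left module $\Dc$ with the sheaf of fibrewise entire functions on the cotangent bundle. That bundle is a summand of a trivial one by Lemma \ref{diag}, which gives the claim for left modules. For right modules, use the transposition $\Dc^{\operatorname{op}}\cong\Omega^r\otimes\Dc\otimes(\Omega^r)^{-1}$ and the fact that both line bundles are summands of finite free sheaves.

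Statement (i) is now clear. Statement (ii) follows from Kiehl's Theorem B and Lemma \ref{fa}, because $\ot$ commutes with countable products. For (iii), $A$ is a summand of $\OX(X\times\mathbb{A}^N_K)$, which is nuclear as $X\times\mathbb{A}_K^N$ is Stein \cite[Section 3.1]{PV2}.
\end{proof}

\section{Hochschild cohomology}\label{ch HH}
We resolve $A$ in two steps: first by bimodules induced from vector bundles on the diagonal, and then by finite-projective bimodules.

\subsection{The two-sided Spencer complex}
\begin{prop}\label{spencer}
The bimodules $S_q=A\ot_R\wedge^q\T\ot_RA$ form a split resolution of $A$. For $\xi=v_1\wedge\dots\wedge v_q$, the differential is:
\[
a\otimes\xi\otimes b\mapsto\sum_i(-1)^{i-1}\big(av_i\otimes\xi_i\otimes b-a\otimes\xi_i\otimes v_ib\big)+\sum_{i<j}(-1)^{i+j}a\otimes[v_i,v_j]\wedge\xi_{ij}\otimes b,
\]
where subscripts on $\xi$ indicate omitted factors.
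\end{prop}
\begin{proof}
The construction of $S_q$ makes sense on every chart. It satisfies the sheaf axiom, being a summand of $V\ot\wedge^q\T_X\ot V$. On a chart consider the map:
\[
S_q(U)\to\Hom^b_{\OX(U)}(\Omega^q_\J(U),\Dc(U)),\qquad a\otimes\xi\otimes b\mapsto\big(g(y_0)\eta(y_1)\mapsto g\,a\,\langle\xi,\eta\rangle\,b\big).
\]
It does not depend on the coordinates. To see that it is a well-defined isomorphism, we may take $q=0$. Both sides are then spaces of entire series in $\zeta_1,\dots,\zeta_r$ with coefficients in $\Dc(U)$, via $\partial^\alpha\otimes b\mapsto\zeta^\alpha b$ and $\mu\mapsto\sum\zeta^\alpha\mu(t^\alpha)/\alpha!$ respectively. The map becomes $\zeta^\alpha b\mapsto(\zeta+\partial)^\alpha b$. This substitution is continuous, with inverse $\zeta\mapsto\zeta-\partial$.

By Cartan's formula for $d\eta$, the transpose of $d$ is the stated differential. The transpose of $\OX(U)\to\J^1(U)$ is multiplication $S_0(U)\to\Dc(U)$. By (\ref{poincare}), the transposes of $h$ and $\operatorname{ev}$ contract the augmented complex. All these maps are compatible with restriction, so they glue over $X$.
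\end{proof}

\subsection{Comparison with de Rham cohomology}\label{sec dR}
\begin{Lemma}\label{central}
The cohomology of $\Hom_{R^e}(Q_\bullet,A)$ is $R$, concentrated in degree zero.
\end{Lemma}
\begin{proof}
The sheaves $U\mapsto\Hom_{R^e}(Q_i,\Dc(U))$ are summands of finite sums of copies of $\Dc$. By Lemma \ref{summand}(ii) and the \v{C}ech double complex, it suffices to treat a chart $U$. There the cohomology is $\operatorname{Ext}^\bullet_{\OX(U\times U)}(\OX(U),\Dc(U))$.

The Koszul complex of the elements $x_i\otimes1-1\otimes x_i$ resolves $\OX(U\times_{\mathbb{A}^r}U)$. This ring has $\OX(U)$ as a direct factor, since $x$ is étale. So our Ext groups are summands of the Koszul cohomology of the operators $[x_i,-]$ on $\Dc(U)$. On symbols $\sum f_\alpha\zeta^\alpha$ these operators are $-\partial/\partial\zeta_i$. By the Poincaré lemma for entire series, the Koszul cohomology is $\OX(U)$ in degree zero. Finally, $\operatorname{Ext}^0$ clearly contains $\OX(U)$.
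\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $P_{q,\bullet}=A\ot_R(\wedge^q\T\otimes_RQ_\bullet)\ot_RA$. By Lemmas \ref{fa} and \ref{summand}(i), this is a resolution of $S_q$ of length $r$ by finite-projective $A^e$-modules. Lemma \ref{wall} produces a resolution $P_\bullet\to A$ of length $2r$, with $P_0=A^e$, and a chain map $\pi:P_\bullet\to S_\bullet$.

By Lemma \ref{central}, the complex $\Hom_{A^e}(P_{q,\bullet},A)=\Omega^q(X)\otimes_R\Hom_{R^e}(Q_\bullet,A)$ has cohomology only in degree zero, where it equals $\Hom_{A^e}(S_q,A)=\Omega^q(X)$. Cartan's formula identifies $\Hom_{A^e}(S_\bullet,A)$ with the de Rham complex. Filtering by $q$, we obtain a quasi-isomorphism:
\[
\pi^*:\Omega^\bullet(X)\to\Hom_{A^e}(P_\bullet,A).
\]

If $X$ is Stein, all these spaces are nuclear. Exact complexes of nuclear Fréchet spaces are strictly exact as bornological complexes \cite[Proposition 5.12]{Bo}. Applying this to $P_\bullet\to A$ and to the cone of $\pi^*$ gives $\HH^\bullet(A)\cong\Omega^\bullet(X)$. The isomorphism $\HH^\bullet(\Dc_X)\cong\Omega^\bullet(X)$ holds for every smooth Stein space by \cite[Section 4.1]{PV2}.
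\end{proof}

\begin{prop}\label{split}
Under the hypothesis of Theorem \ref{B}(iii), the resolution $P_\bullet\to A$ is split.
\end{prop}
\begin{proof}
By Lemmas \ref{wall} and \ref{summand}(i) and Proposition \ref{spencer}, it suffices to show that $Q_\bullet\to R$ is split. Any two resolutions by finite-projective modules are continuously homotopy equivalent. So we only need one split resolution of this kind, possibly of infinite length.

For an affinoid, $Q_\bullet\to R$ is an exact complex of Banach spaces of countable type, hence split. For a curve it has length one, and $f\mapsto f\otimes1$ splits it. Tensor products of these resolutions handle products.

Now let $X\to Y$ be finite of bounded degree, with $Y$ such a product of dimension $r$. The map is flat, so $R$ is finite-projective over $R'=\OX(Y)$ by Lemma \ref{diag}. Let $Q'_\bullet\to R'$ be a split resolution by finite-projective bimodules. The relative bar complex of $R$ over $R'$ is a split resolution of $R$. Its terms have the form $R\otimes_{R'}W\otimes_{R'}R$, with $W$ finite-projective over $R'$. Each term has the split finite-projective resolution $R\otimes_{R'}(W\otimes_{R'}Q'_\bullet)\otimes_{R'}R$. We conclude by Lemma \ref{wall}.
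\end{proof}

\section{Deformation Theory}\label{ch def}
We now pass to bounded cochains. Since $P_\bullet$ is projective, there is a chain map $\beta:P_\bullet\to B_\bullet$ over $A$ with $\beta_0=\operatorname{id}$. For each Fréchet bimodule $M$, it induces a comparison map:
\[
\kappa:\LL(A,M)^\bullet\to\Hom_{A^e}(P_\bullet,M).
\]

\subsection{Cocycles attached to differential forms}\label{sec c}
The spaces $\J^n(X)$ form a complex with differential $\delta\phi=\sum_i(-1)^i\phi(y_0,\dots,\widehat{y_i},\dots,y_{n+1})$. For $\phi\in\J^n(X)$ and $a_1,\dots,a_n\in A$, let $\Phi(\phi)(a_1,\dots,a_n)\in A$ be the operator that corresponds under (\ref{dual}), on each chart, to the functional:
\[
F\mapsto a_1^\flat\cdots a_n^\flat\big(\phi(y_0,\dots,y_n)F(y_0,y_n)\big).
\]
This expression is jointly continuous in the $a_i$ and in $\phi$, when $\phi$ ranges over a tube algebra. On products of functions it reads:
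\[
\Phi(f_0\otimes\dots\otimes f_n)(a_1,\dots,a_n)=f_0a_1f_1\cdots a_nf_n.
\]
Such products span a dense subspace of each tube algebra, so multilinear identities can be checked on them. In this way we see that $\Phi:\J^\bullet(X)\to\LL(A)^\bullet$ is a chain map, and that $\Phi(\phi)$ is $R$-bilinear and $R$-balanced. We also see that inserting $\Phi(\phi')$, with $\phi'\in\J^m(X)$, into the $i$-th argument gives:
\begin{equation}\label{comp}
\Phi(\phi)\circ_i\Phi(\phi')=\Phi\big(\phi(y_0,\dots,y_{i-1},y_{i+m-1},\dots)\,\phi'(y_{i-1},\dots,y_{i+m-1})\big).
\end{equation}
Call $\phi$ \emph{normalized} if it vanishes whenever two consecutive variables agree. In that case $\Phi(\phi)$ vanishes whenever one of its arguments lies in $R$.

Consider germs of forms in $y_n$ with parameters $y_0,\dots,y_{n-1}$, and let $h_i$ be the homotopy (\ref{poincare}) centred at $y_i$.

\begin{defi}
For $\omega\in\Omega^n(X)$ we put $\iota(\omega)=h_{n-1}\cdots h_0\big(\omega(y_n)\big)\in\J^n(X)$ and $c(\omega)=\Phi(\iota(\omega))$.
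\end{defi}

\begin{prop}\label{section}
The maps $\iota$ and $c$ are chain maps, $c$ is bounded, and $\iota(\omega)$ is normalized. For vector fields $v_i$ we have:
\begin{equation}\label{lead}
c(\omega)(v_1,\dots,v_n)=\tfrac1{n!}\,\omega(v_1,\dots,v_n).
\end{equation}
Moreover, $\kappa c$ is homotopic to $\pi^*$.
\end{prop}
\begin{proof}
Let $\eta$ be an $(n-1)$-form. Moving $d$ to the left with (\ref{poincare}) gives:
\[
h_{n-1}\cdots h_0\,d\eta=\sum_{i=0}^{n-1}(-1)^ih_{n-1}\cdots\widehat{h_i}\cdots h_0\,\eta+(-1)^n(h_{n-2}\cdots h_0\,\eta)\big|_{y_n=y_{n-1}}.
\]
The right side is $\delta\iota(\eta)$. Normalization follows from $h^2=0$ and $\operatorname{ev}\circ h=0$, and boundedness from that of $h$.

To lowest order along the diagonal, $h_i$ is the affine radial homotopy in the coordinates $x$. Iterating these homotopies integrates over a straight simplex. Hence:
\[
\iota(\omega)=\tfrac1{n!}\,\omega_{y_0}(t_1,t_2-t_1,\dots,t_n-t_{n-1})+O(t^{n+1}).
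\]
Each $v_i^\flat$ lowers the order of vanishing by at most one, so (\ref{lead}) follows.

Let $\overline{B}_n=A\ot_R(A/R)^{\ot_Rn}\ot_RA$ be the normalized relative bar complex. Its usual contraction is continuous, so it resolves $A$. The map $c$ factors through $\Hom_{A^e}(\overline{B}_\bullet,A)$. Antisymmetrization $v_1\wedge\dots\wedge v_n\mapsto\sum_\sigma\operatorname{sgn}(\sigma)v_{\sigma(1)}\otimes\dots\otimes v_{\sigma(n)}$ is a chain map $S_\bullet\to\overline{B}_\bullet$, and by (\ref{lead}) it pulls $c(\omega)$ back to $\omega$. The two composites $P_\bullet\to S_\bullet\to\overline{B}_\bullet$ and $P_\bullet\to B_\bullet\to\overline{B}_\bullet$ lift the identity of $A$. They are homotopic because $P_\bullet$ is projective.
\end{proof}

\subsection{The TH cohomology groups}\label{sec TH}
\begin{Lemma}\label{kappa}
Let $M$ be a Fréchet $A$-bimodule. The map $\kappa$ is injective on cohomology in degrees $n\leq2$. If $M$ is a Banach space, then $\kappa$ is a quasi-isomorphism.
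\end{Lemma}
\begin{proof}
Write $Z_i(P)$ and $Z_i(B)$ for the cycles of the augmented resolutions. By the open mapping theorem, an $n$-cocycle is a continuous module map on $Z_{n-1}$. It is a coboundary exactly when it extends to the term of degree $n-1$. Since $\beta_0=\operatorname{id}$, this settles $n\leq1$.

Let $u:Z_1(B)\to M$ be a $2$-cocycle such that $u\beta_1:Z_1(P)\to M$ extends to $v:P_1\to M$. The map $P_1\oplus Z_1(B)\to B_1$, $(a,b)\mapsto\beta_1(a)+b$, is surjective because $Z_0(P)=Z_0(B)$. It is therefore open. Its kernel consists of the pairs $(a,-\beta_1(a))$ with $a\in Z_1(P)$, and $(v,u)$ vanishes on these. So $(v,u)$ descends to a continuous extension of $u$ to $B_1$.

Now let $M$ be Banach, and let $C_\bullet$ be the cone of $\beta$. It is an exact, bounded below complex of relatively projective modules. Consider the bar double complex $\Hom_K((A^e)^{\ot j}\ot C_i,M)$. For fixed $i$ it resolves $\Hom_{A^e}(C_i,M)$. For fixed $j$ it is exact by Lemma \ref{fa}. Hence $\Hom_{A^e}(C_\bullet,M)$ is exact.
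\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The maps $c$ and $\kappa$ are continuous, and $\pi^*$ induces topological isomorphisms on cohomology by the open mapping theorem. Proposition \ref{section} therefore gives the decomposition, with $N^n(X)=\ker\operatorname{H}^n(\kappa)$. Statement (i) follows from Lemma \ref{kappa}. In the situation of (iii), $\beta$ is a homotopy equivalence by Proposition \ref{split}, so $N^n(X)=0$.

For (ii), let $u$ be a cocycle with class in $N^n(X)$, and let $\mathcal{C}\subset A$ be compactoid. Let $M$ be the completion of $A$ for a continuous submultiplicative seminorm. By Lemma \ref{kappa}, $u=\delta b$ in $\LL(A,M)^\bullet$ for some $b$. The values of $b$ on arguments in $\mathcal{C}\cup\mathcal{C}\cdot\mathcal{C}$ form a compactoid subset of $M$. On this subset, the finite rank projections attached to a Schauder basis converge uniformly to the identity. Since $A$ has dense image in $M$, each projection is a norm limit of finite rank maps $\Pi:M\to A$. Thus the coboundaries $\delta(\Pi b)\in\LL(A)^n$ approximate $u$ uniformly on $\mathcal{C}^n$ in the given seminorm.
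\end{proof}

\subsection{Formal deformations}\label{sec def}
For $\Lambda$ artinian, a \emph{bounded deformation} is a continuous associative $\Lambda$-bilinear product on $A\otimes\Lambda$ lifting that of $A$. An \emph{equivalence} is a continuous $\Lambda$-algebra isomorphism lifting the identity. For general $\Lambda$ we take compatible systems of such data over the rings $\Lambda/\m^n$.

\begin{proof}[Proof of Theorem \ref{C}]
Assume first that $\Lambda$ is artinian. For a closed form $\omega\in\Omega^2(X)\otimes\m$ and for $\lambda\in\Omega^1(X)\otimes\m$, define:
\[
a*_\omega b=\Phi(\exp\iota(\omega))(a,b),\qquad g_\lambda=\Phi(\exp\iota(\lambda)).
\]
The exponentials are finite sums. By (\ref{comp}), the identity $\delta\iota(\omega)=0$ says that $*_\omega$ is associative. Likewise, $\delta\iota(\lambda)=\iota(d\lambda)$ says that $g_\lambda$ is an equivalence from $*_{\omega+d\lambda}$ to $*_\omega$. So $[\omega]\mapsto[*_\omega]$ is well defined. As $\iota(\omega)^2$ vanishes to order four, (\ref{lead}) gives $v*_\omega v'=vv'+\frac12\omega(v,v')$, and hence the commutation relation.

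We argue by induction on $\dim_K\Lambda$. Let $I\neq0$ be an ideal with $\m I=0$. For $\eta$ and $\lambda$ with coefficients in $I$, we have $*_{\omega+\eta}=*_\omega+c(\eta)$ and $g_\lambda=1+c(\lambda)$.

\emph{Surjectivity.} After an equivalence, a given product $*$ agrees with some $*_\omega$ modulo $I$. The difference is a $2$-cocycle with values in $A\otimes I$. By Theorem \ref{B}(i) it equals $c(\eta)+\delta b$, with $\eta$ closed. Then $1+b$ is an equivalence from $*$ to $*_{\omega+\eta}$.

\emph{Self-equivalences.} We claim that the self-equivalences of $*_\omega$ are generated by the $g_\lambda$ with $d\lambda=0$ and by the conjugations by elements of $1+A\otimes\m$. These generators lift from $\Lambda/I$ to $\Lambda$. By induction it therefore suffices to treat $1+D$, where $D$ is a derivation with values in $A\otimes I$. By Theorem \ref{B}(i), $D$ is the sum of some $c(\lambda)$, with $\lambda$ closed, and an inner derivation. This proves the claim. In particular, self-equivalences lift from $\Lambda/I$ to $\Lambda$.

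\emph{Injectivity.} Suppose $*_\omega$ and $*_{\omega'}$ are equivalent. By induction, after changing $\omega'$ by an exact form, $\eta=\omega'-\omega$ has coefficients in $I$. By the lifting property, we may assume that the equivalence is the identity modulo $I$. Then $c(\eta)$ is a coboundary, so $\eta$ is exact.

For general $\Lambda$, injectivity follows by reducing modulo each $\m^n$. In the proof of surjectivity, the form and the equivalence can be chosen to lift those of the previous step, so they pass to the limit.
\end{proof}

\section{A class beyond de Rham cohomology}\label{ch ex}
We first build a Stein space on which continuous operators are forced to be almost local over a quotient by $\mathbb{G}_m$. We then write down a cocycle for which no such operator can provide a primitive.

\subsection{The space}
Take coordinates $x=(x_1,\dots,x_4)$ on $\mathbb{A}^4_K$ and $w=(w_1,w_2,w_3)$ on $\mathbb{G}_m^3$. Let $\Psi$ be the finite set consisting of the constant function $1$ and the functions:
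\[
\psi^a(x)=\max\big\{p^{-400},\ |x_ix_j-a_ia_j|\ :\ i\in\{1,2\},\ j\in\{3,4\}\big\},\qquad a\in(1+p\mathbb{Z})^4.
\]
For $|x|\leq p^4$, these functions take values in $[p^{-400},p^8]$. Enumerate $\mathbb{Q}\cap[0,1]$ as $q_1,q_2,\dots$. Choose $\psi_j\in\Psi$ so that, for each $\psi\in\Psi$, the set $\{q_j:\psi_j=\psi\}$ is dense in $[0,1]$. Put $\theta(q)=(1,q,q^2)$, and define $X_n$ by the inequalities:
\[
\log|x_i|\leq4-\tfrac1n,\qquad\big|\log|w_i|\big|\leq n,\qquad\log\psi_j(x)+\langle\theta(q_j),\log|w|\rangle\leq500j-\tfrac1n\quad(j\geq1).
\]
Only finitely many of the last conditions are not redundant. After clearing denominators, each of them bounds finitely many Laurent polynomials. So $X_n$ is an affinoid, and it is a Weierstrass subdomain of $X_{n+1}$. It is relatively compact in $X_{n+1}$, since it satisfies the defining inequalities of $X_{n+1}$ strictly. Thus $X=\bigcup_nX_n$ is a smooth Stein space with an étale map to $\mathbb{A}^7_K$. We keep the notation $R$ and $A$ for this space.

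The space $X$ contains $\{|x|\leq p^3,\ |w_i|=1\}$, where functions have expansions $\sum_\nu f_\nu(x)w^\nu$. For a continuous operator $T\in\End(R)$ and $f\in K[x]$, let $T_\nu f$ be the coefficient of $w^\nu$ in $T(fw^\nu)$.

\begin{Lemma}\label{weights}
Given finitely many operators $T\in\End(R)$, there are $q\in\mathbb{Q}$ and $C>0$ with the following property. For each of these $T$, each $\psi\in\Psi$, and each integer $k\geq1$ with $\nu=k\theta(q)\in\mathbb{Z}^3$, we have:
\[
|T_\nu f(x)|\leq Cp^{3k}\psi(x)^k\sup_{|x'|\leq p^4}|f(x')|\psi(x')^{-k}\qquad(f\in K[x],\ |x|\leq p^3).
\]
\end{Lemma}
\begin{proof}
Fix $j$. Choose $b\in\mathbb{Q}^3$ with $\langle\theta(q),b\rangle=500j-L(q-q_j)^2$, where $L$ is a large integer. Consider the set $Y$ of points with $|x|\leq p^3$ and $\log|w|=b-(1+\log\psi_j(x),0,0)$. On $Y$, the left side of the $i$-th condition is:
\[
\log\psi_i(x)-\log\psi_j(x)-1+500j-L(q_i-q_j)^2.
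\]
This is at most $500i-1$ for all $i\geq j$, and also for $i<j$ once $L$ is large. So $Y\subset X_n$ for some $n$. By continuity, there are $n'\geq n$ and $C$ with $\|Tg\|_{X_n}\leq C\|g\|_{X_{n'}}$.

Let $q\in[0,1]$ satisfy $|q-q_j|<1/(3n')$. Then $\langle\theta(q)-\theta(q_j),\log|w|\rangle$ lies in $[-1,1]$ on $X_{n'}$. It follows that:
\[
|w^\nu|\leq p^{k(500j+1)}\psi_j^{-k}\ \text{ on }X_{n'},\qquad|w^\nu|\geq p^{k(500j-2)}\psi_j^{-k}\ \text{ on }Y.
\]
For fixed $x$ with $|x|\leq p^3$, the fibre of $X_n$ is given by requiring $\log|w|$ to lie in a convex polytope containing $0$. Cauchy's inequality therefore gives $|T_\nu f(x)||w^\nu|\leq\|T(fw^\nu)\|_{X_n}$ on $Y$. This proves the estimate for $\psi_j$ and all rational $q$ in an open neighbourhood of $q_j$.

For each $\psi\in\Psi$, the neighbourhoods with $\psi_j=\psi$ have open dense union in $[0,1]$. Choose a rational $q$ in the intersection of these finitely many open dense sets.
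\end{proof}

For $F=\sum F_ms^m\in K[s_1,\dots,s_4]$, let $\|F\|=\max|F_m|$ and define:
\[
\tau_\nu(F,T)=\sum_mF_m\cdot\big(\text{coefficient of }x^m\text{ in }T_\nu x^m\big).
\]
Let $\I\subset K[s]$ be the ideal of the curve $\{(t,t,t^{-1},t^{-1})\}$. It is a prime ideal generated by the regular sequence $g=(s_1-s_2,\ s_3-s_4,\ s_1s_3-1)$, so its powers are primary.

\begin{Lemma}\label{local}
In the situation of Lemma \ref{weights}, let $H\in\I^k$ satisfy $\deg H\leq8k$ and $\|H\|\leq p^{6k}$. Then $|\tau_\nu(H,T)|\leq Cp^{-k}$.
\end{Lemma}
\begin{proof}
The scalar $\tau_\nu(H,T)$ is a Taylor coefficient of the function:
\[
\Gamma(x)=(x_1x_2x_3x_4)^{8k}\sum_mH_mx^{-m}T_\nu(x^m).
\]
Lemma \ref{weights} with $\psi=1$ gives $|\Gamma(x)|\leq Cp^{(96+6+3+32)k}=Cp^{137k}$ for $|x|\leq p^3$.

The elements $g^\alpha s_1^i$ and $g^\alpha s_3^{i+1}$, $i\geq0$, form a basis of $\mathbb{Z}[s]$ compatible with the degree filtration. Those with $|\alpha|\geq k$ span $\I^k$. Hence $|H(s)|\leq p^{38k}|g(s)|^k$ for $|s|\leq p^4$. Let $a\in(1+p\mathbb{Z})^4$. The identity $s_1-s_2=s_2(s_1s_3-1)-s_1(s_2s_3-1)$, and its analogue for $s_3-s_4$, show that $|g(x/a)|\leq p^4\psi^a(x)$ for $|x|\leq p^4$. Applying Lemma \ref{weights} to $f=H(x/a)$ and $\psi=\psi^a$, at the point $a$, gives $|\Gamma(a)|\leq Cp^{-355k}$.

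Let $\Gamma'$ be the part of $\Gamma$ of degree less than $138k$. It contains the coefficient we need, which has degree $32k$. By the first estimate, $|\Gamma-\Gamma'|\leq Cp^{(137-3\cdot138)k}=Cp^{-277k}$ on the unit polydisc. So $|\Gamma'|\leq Cp^{-277k}$ on $(1+p\mathbb{Z})^4$. The same bound then holds for the coefficients of $\Gamma'$ in the Newton basis $\binom{(x-1)/p}{\alpha}$, as they are finite differences of these values. These basis elements have Gauss norm at most $p^{2|\alpha|}\leq p^{276k}$. Therefore $\|\Gamma'\|\leq Cp^{-k}$.
\end{proof}

\subsection{The cocycle}
Let $C^\bullet$ be the complex of continuous Hochschild cochains of $R$ with values in $A$ that vanish when an argument is constant. A vector field $D$ acts on it by:
\[
(L_Db)(f_1,\dots,f_n)=[D,b(f_1,\dots,f_n)]-\sum_ib(f_1,\dots,Df_i,\dots,f_n).
\]

\begin{Lemma}\label{model}
On any smooth Stein space with a frame of commuting vector fields $D_1,\dots,D_r$, the groups $\HT^\bullet(A)$ are computed by $\wedge[\epsilon_1,\dots,\epsilon_r]\otimes C^\bullet$, with total differential $\delta+\sum_i\epsilon_iL_{D_i}$.
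\end{Lemma}
\begin{proof}
By Lemma \ref{summand}(i), the bar complex $A\ot(R/K)^{\ot\bullet}\ot A$ is a split resolution of $S_0$. It has commuting bimodule chain endomorphisms:
\[
a\otimes f\otimes b\mapsto aD_i\otimes f\otimes b-a\otimes D_i(f)\otimes b-a\otimes f\otimes D_ib,
\]
where $D_i$ acts on tensors by the Leibniz rule. The Koszul complex of the induced endomorphisms of $S_0$ is $S_\bullet$. By Proposition \ref{spencer} and the $\Hom_K(V,-)$ criterion, the total Koszul complex is a split resolution of $A$. Its terms are relatively projective, so it is homotopy equivalent to $B_\bullet$. Now apply $\Hom_{A^e}(-,A)$.
\end{proof}

We use the frame $\partial_1,\dots,\partial_4,\partial_{w_1},\partial_{w_2},\partial_{w_3}$, where $\partial_i=\partial/\partial x_i$. Put $\mathsf{E}=x_1\partial_1+x_2\partial_2-x_3\partial_3-x_4\partial_4$, and say that $f$ has \emph{weight} $j$ if $\mathsf{E}f=jf$. The corresponding action of $t\in\mathbb{G}_m$ preserves every $\psi\in\Psi$. It maps $X_n$ into $X_{n+1}$ when $|t|$ is close to $1$. Hence each $f\in R$ is the sum of its weight components $f^{(j)}$, and $\|f^{(j)}\|_{X_n}\leq\rho_n^{|j|}\|f\|_{X_{n+1}}$ for some $\rho_n<1$.

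For integers $n_0,\dots,n_l$, consider the following rational number. It is symmetric in the $n_i$ and invariant under a common translation:
\[
\gamma(n_0,\dots,n_l)=\sum_{n\in\mathbb{Z}}\operatorname{Res}_{t=n}\frac{(t-n)\,dt}{(t-n_0)\cdots(t-n_l)}.
\]
For functions $f_i$ of weights $j_i$, put $n_0=0$ and $n_i=j_1+\dots+j_i$, and define:
\[
z(f_1,\dots,f_4)=\gamma(n_0,\dots,n_4)\det(\partial_lf_i)_{1\leq i,l\leq4}.
\]

\begin{Lemma}
The formula for $z$ extends to an element of $C^4$, and $\epsilon_1\epsilon_2\epsilon_3\epsilon_4\,z$ is a cocycle of degree $8$.
\end{Lemma}
\begin{proof}
The number $\gamma(n_0,\dots,n_4)$ is an integral combination of inverses of products of three non-zero differences $n_i-n_l$. Its $p$-adic absolute value therefore grows at most polynomially in the weights. By the decay of the weight components, $z$ extends continuously.

Take five homogeneous functions. Let $J_i$ be $f_i$ times the Jacobian of the other four, and let $\gamma_i$ be the value of $\gamma$ with $n_i$ omitted. The definition gives $\gamma_{i-1}-\gamma_i=j_i\gamma(n_0,\dots,n_5)$. By the Leibniz rule:
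\[
\delta z(f_1,\dots,f_5)=\sum_{i=1}^5(-1)^{i-1}(\gamma_{i-1}-\gamma_i)J_i=\gamma(n_0,\dots,n_5)\det(\mathsf{E}f_i,\partial_1f_i,\dots,\partial_4f_i)_{1\leq i\leq5}.
\]
The determinant vanishes, since $\mathsf{E}$ is an $R$-linear combination of the $\partial_l$. Finally, $z$ is invariant under the $\partial_{w_i}$, and the terms involving $L_{\partial_i}$ vanish because $\epsilon_i^2=0$.
\end{proof}

\subsection{Non-vanishing}\label{sec nonvanishing}
We will test the cocycle against the following polynomials. Put $u_i=1-s_i$.

\begin{Lemma}\label{test}
For every $k\geq1$ there are $G,H_2,H_3,H_4\in\mathbb{Q}[s]$ such that:
\begin{enumerate}
\item $G\in(u_1,\dots,u_4)^{3k}$, $\|G\|\leq8k$, and $(\partial_{s_1}G)(t,t,t^{-1},t^{-1})=t(1-t)^{3k}$.
\item $H_j\in\I^k$, $\deg H_j\leq8k$, $\|H_j\|\leq p^{6k}$, and $\partial_{s_1}\partial_{s_j}H_j=\partial_{s_1}\partial_{s_j}(u_jG)$.
\end{enumerate}
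\end{Lemma}
\begin{proof}
Let $\chi(a,b)=(a^{k+1}-(a-b)^{k+1})/b$, an integral form of degree $k$ with $\chi(a,a)=a^k$. Each of $u_2$, $-s_1u_3$ and $-s_1u_4$ is congruent to $u_1$ modulo $\I$. Put:
\[
\eta=s_1\,\chi(u_1,u_2)\,\chi(u_1,-s_1u_3)\,\chi(u_1,-s_1u_4),\qquad G=\int_1^{s_1}\eta\,ds_1.
\]
The polynomial $\eta$ has integer coefficients and degree at most $5k+1$, and (i) follows.

By construction, $s_1u_2u_3u_4\eta\equiv u_1^{3k+3}$ modulo $\I^{k+1}$. Differentiate with respect to $s_j$, where $j\geq2$. Since $\I^k$ is primary and $s_1,u_l\notin\I$, we obtain $\partial_{s_j}(u_j\eta)\in\I^k$.

Let $I_i$ denote integration in $s_i$ starting from $s_{i'}$, where $i\mapsto i'$ is the permutation $(12)(34)$. It preserves $\I^k$, because the substitutions $s_i\mapsto s_{i'}+\sigma(s_i-s_{i'})$, for $\sigma\in K$, preserve $\I$. Set $H_j=I_1I_j\partial_{s_j}(u_j\eta)$. Then $\deg H_j\leq5k+3$ and $\|H_j\|\leq(8k)^2\leq p^{6k}$, and (ii) follows.
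\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
We first take $n=8$, and suppose that $\epsilon_1\epsilon_2\epsilon_3\epsilon_4z$ is a coboundary.

\emph{Step 1: passage to linear operators.} Consider the Koszul complex:
\[
\mathcal{K}=\wedge[e_1,\epsilon_1,\dots,e_4,\epsilon_4]\otimes\End(R),\qquad\mathbf{d}=\sum_{i=1}^4\big(e_i[x_i,-]+\epsilon_i[\partial_i,-]\big).
\]
For $b\in C^l$ with $l\geq1$, put:
\[
\lambda(b)=\sum_{1\leq i_1,\dots,i_{l-1}\leq4}e_{i_1}\cdots e_{i_{l-1}}\otimes\big(f\mapsto b(x_{i_1},\dots,x_{i_{l-1}},f)(1)\big).
\]
As $b$ vanishes on constants, $\lambda(L_{\partial_i}b)=[\partial_i,\lambda(b)]$. In $\lambda(\delta b)$, the terms containing a product of two coordinates cancel by antisymmetry. The last face contributes the operators $\pm b(x_{i_1},\dots,x_{i_l})$, which belong to $A$. The remaining terms add up to $\sum_ie_i[x_i,\lambda(b)]$. So, after setting $\epsilon_5=\epsilon_6=\epsilon_7=0$, our assumption gives:
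\begin{equation}\label{assume}
\epsilon_1\epsilon_2\epsilon_3\epsilon_4\lambda(z)=\mathbf{d}\Theta+\Theta',
\end{equation}
where $\Theta\in\mathcal{K}^6$, and $\Theta'\in\mathcal{K}^7$ has coefficients in $A$.

\emph{Step 2: diagonal coefficients.} For $\Xi\in\mathcal{K}$ and $I\subset\{1,\dots,4\}$, define an operator $\Xi_I$ as follows. Keep the monomials of $\Xi$ that contain $e_i\epsilon_i$ for all $i\notin I$, and exactly one of $e_i,\epsilon_i$ for each $i\in I$. Write them in increasing order of $i$. For each $i\in I$, replace the coefficient $T$ by $T\partial_i$ if $e_i$ occurs, and by $x_iT$ if $\epsilon_i$ occurs. Then add the resulting operators.

If $m_i=0$ for some $i\in I$, the coefficient of $x^m$ in $(\Xi_I)_\nu x^m$ is zero. Hence $\tau_\nu(F,\Theta_{\{1,j\}})$ depends only on $\partial_{s_1}\partial_{s_j}F$. Comparing diagonal coefficients also gives, for all operators $T,T'$:
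\begin{gather*}
\tau_\nu\big(F,[x_i,T]\partial_i+x_i[\partial_i,T]\big)=\tau_\nu\big(F,[x_i\partial_i,T]\big)=0,\\
\tau_\nu\big(F,[x_i,T']-[\partial_i,T]\big)=\tau_\nu\big(u_iF,\ T\partial_i+x_iT'\big).
\end{gather*}
Use the first identity for $i=1$ and the second for $i=2,3,4$. With the polynomials of Lemma \ref{test}, we obtain:
\[
\tau_\nu\big(G,(\mathbf{d}\Theta)_{\{1\}}\big)=-\sum_{j=2}^4\tau_\nu\big(u_jG,\Theta_{\{1,j\}}\big)=-\sum_{j=2}^4\tau_\nu\big(H_j,\Theta_{\{1,j\}}\big).
\]

\emph{Step 3: the right side of (\ref{assume}).} Apply Lemma \ref{weights} to the three operators $\Theta_{\{1,j\}}$. Let $k\to\infty$ through the integers with $\nu=k\theta(q)\in\mathbb{Z}^3$. By Lemma \ref{local}, the last expression tends to zero.

Next, expand $\Theta'_{\{1\}}\in A$ as $\sum f_{\alpha\beta}\partial_x^\alpha\partial_w^\beta$ on the chart $\{|x|\leq1,\ |w_i|=1\}$. The diagonal coefficient at $x^mw^\nu$ has the form $\sum_\alpha c_{\alpha,\nu}\,\alpha!\binom{m}{\alpha}$, where $|c_{\alpha,\nu}|\leq\sup_\beta\|f_{\alpha\beta}\|\leq C'p^{-|\alpha|}$ with $C'$ independent of $\nu$. By Lemma \ref{test}(i):
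\[
\big|\tau_\nu(G,\Theta'_{\{1\}})\big|=\Big|\sum_\alpha c_{\alpha,\nu}(\partial^\alpha G)(1,1,1,1)\Big|\leq8kC'p^{-3k}.
\]
This also tends to zero.

\emph{Step 4: the left side of (\ref{assume}).} Only the coefficient of $e_2e_3e_4$ in $\lambda(z)$ contributes. On functions of weight $j$, it equals $-\varrho(j)\partial_1$, where $\varrho(j)$ is the sum of $\gamma(0,n_1,n_2,-1,j-1)$ over the six orderings of $x_2,x_3,x_4$. The pairs $(n_1,n_2)$ that occur are $(1,0)$, $(-1,0)$ and $(-1,-2)$, each twice. We compute:
\[
\frac2{t(t+1)}\Big(\frac1{(t-1)t}+\frac1{t(t+1)}+\frac1{(t+1)(t+2)}\Big)=\frac6{(t-1)t(t+1)(t+2)}.
\]
This function has only simple poles, so $\varrho(j)$ is its residue at $t=j-1$. Thus $\varrho$ takes the values $1,-3,3,-1$ at $j=2,1,0,-1$, and vanishes elsewhere. In other words, $\varrho(j)$ is the constant term $\operatorname{CT}$ of $t^{j-2}(1-t)^3$. Lemma \ref{test}(i) now gives:
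\begin{align*}
\pm\tau_\nu\big(G,(\epsilon_1\epsilon_2\epsilon_3\epsilon_4\lambda(z))_{\{1\}}\big)&=\sum_mG_m\,m_1\,\varrho(m_1+m_2-m_3-m_4)\\
&=\operatorname{CT}\big(t^2(1-t)^{3k}\cdot t^{-2}(1-t)^3\big)=1.
\end{align*}
This holds for all $k$ and $\nu$, which contradicts Step 3. By Lemma \ref{model}, $\HT^8(A)\neq0$.

\emph{Step 5: higher degrees.} For $n>8$, take $X\times\mathbb{G}_m^{n-8}$ with new coordinates $v_i$, and add the fields $v_i\partial_{v_i}$ to the frame. Define $z$ by the same formula, and multiply the cocycle by all the new exterior generators. Suppose the result is a coboundary. Take the coefficient of the product of the new generators and apply $\lambda$. Then compress each operator to $R$ by taking the constant term in $v$. Compression kills commutators with the $v_i\partial_{v_i}$ and sends differential operators into $A$. We arrive at (\ref{assume}) again, which is impossible.

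In all cases the space has dimension $n-1$. So $\HdR^n$ vanishes, and $\HH^n$ vanishes by Theorem \ref{A}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABB} K. Ardakov and O. Ben-Bassat, \emph{Bounded linear endomorphisms of rigid analytic functions}, Proc. Lond. Math. Soc. 117 (2018).
\bibitem{AW1} K. Ardakov and S. Wadsley, \emph{$\Dc$-modules on rigid analytic spaces I}, J. Reine Angew. Math. 747 (2019), 221--276.
\bibitem{Bo} A. Bode, \emph{Six operations for $\Dc$-modules on rigid analytic spaces}, arXiv:2110.09398.
\bibitem{Et} P. Etingof, \emph{Cherednik and Hecke algebras of varieties with a finite group action}, Mosc. Math. J. 17 (2017).
\bibitem{GV} M. Gerstenhaber and A. Voronov, \emph{Homotopy $G$-algebras and moduli space operad}, Int. Math. Res. Not. (1995).
\bibitem{Ki} R. Kiehl, \emph{Theorem A und Theorem B in der nichtarchimedischen Funktionentheorie}, Invent. Math. 2 (1967).
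\bibitem{MS} E. Meinrenken and M. A. Salazar, \emph{Van Est differentiation and integration}, arXiv:1906.02080.
\bibitem{MZ} B. Mityagin and N. Zobin, \emph{Contre-exemple à l'existence d'une base dans un espace de Fréchet nucléaire}, C. R. Acad. Sci. Paris Sér. A 279 (1974).
\bibitem{PV1} F. Peña Vázquez, \emph{Hochschild (co)homology of D-modules on rigid analytic spaces I}, arXiv:2504.16707.
\bibitem{PV2} F. Peña Vázquez, \emph{Hochschild (co)homology of D-modules on rigid analytic spaces II}, arXiv:2504.17167.
\bibitem{PPT} M. J. Pflaum, H. Posthuma and X. Tang, \emph{The localized longitudinal index theorem for Lie groupoids and the van Est map}, arXiv:1112.4857.
\bibitem{Pi} A. Yu. Pirkovskii, \emph{Homological dimensions of modules of holomorphic functions on submanifolds of Stein manifolds}, arXiv:1201.2828.
\bibitem{Sch} P. Schneider, \emph{Nonarchimedean functional analysis}, Springer, 2002.
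\bibitem{Ta} J. L. Taylor, \emph{Homology and cohomology for topological algebras}, Adv. Math. 9 (1972).
\bibitem{Wa} C. T. C. Wall, \emph{Resolutions for extensions of groups}, Proc. Cambridge Philos. Soc. 57 (1961).
\end{thebibliography}
\end{document}
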